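\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{mainresults}{Main Results}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sa}{\mathsf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
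\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{REAL-TIME SCALING LIMIT\\ AND CHIRAL ANOMALY\\ OF INTERACTING SEMIMETALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the scaling limit of the Schr\"odinger evolution of weakly interacting lattice fermions with conical band crossings, in two and three dimensions, driven by a slowly varying electromagnetic field. Earlier work (Giuliani, Mastropietro and Porta) identified linear and quadratic response coefficients of such systems, while the full driven evolution was controlled in one dimension (Porta, Scola and Singh). For exponentially switched fields of any strength, we show that all real-time correlation functions of the quasi-particle fields converge to those of free massless Dirac fields in the same external field. The velocities are renormalized and the charge is not. For Weyl semimetals we deduce that the number of quasi-particles pumped into a node is exactly $\pm(4\pi^2)^{-1}\int E\cdot B$, with no correction from the interaction or from higher orders in the field.
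\end{abstract}

\noindent\emph{Keywords:} Weyl Semimetal; Graphene; External Field; Chiral Anomaly; Fermionic Renormalization Group.

\tableofcontents

\section{Introduction}

\subsection{The Problem and Earlier Results}

The subject of this paper is the time-evolution of interacting electrons in a semimetal exposed to an external electromagnetic field. In a semimetal the valence band touches the conduction band conically at finitely many \emph{nodes}. Near a node the one-particle Hamiltonian resembles a massless Dirac operator, and the valence band resembles its Dirac sea. Nielsen and Ninomiya \cite{NN83}, and in lattice gauge theory Ambj\o rn, Greensite and Peterson \cite{AGP83}, argued that such a lattice realizes the chiral anomaly. In three dimensions the number $Q_\omega$ of particles at a node $\omega$ of chirality $\varsigma_\omega=\pm1$ should change at the rate
\begin{equation}\label{NN}
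\frac{dQ_\omega}{dt}=\frac{\varsigma_\omega}{4\pi^2}\int E\cdot B\,dx .
\end{equation}
We set $\hbar$ and the elementary charge equal to one.

Their argument follows one-particle levels as they cross zero. Once the electrons interact, there are no such levels. The non-renormalization theorem of Adler and Bardeen \cite{AB69} suggests that \eqref{NN} survives, but that theorem is perturbative and uses symmetries which a lattice lacks.

The difficulty in deriving \eqref{NN} from the many-body Schr\"odinger equation is the following. Let the field vary over $N$ lattice spacings and over times of order $N$. The vector potential needed to pump one particle is of order $1/N$, and so is the distance between the lowest energy levels. Hence the evolution is not adiabatic, and the many-body adiabatic theorem \cite{BDF18} does not apply. Nor is the field a small perturbation: after rescaling, no small parameter is left in the Duhamel series.

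In equilibrium, weakly interacting semimetals have been constructed by renormalization group methods \cite{GM10,Mas14}. On this basis Giuliani, Mastropietro and Porta proved that the linear response coefficient of graphene \cite{GMP12}, and the quadratic response coefficient of the chiral current of a Weyl semimetal \cite{GMP21}, do not depend on the interaction. The latter is the closest result to ours. It concerns one Taylor coefficient in the external field.

Greenblatt, Lange, Marcelli and Porta \cite{GLMP24} showed that for exponentially switched perturbations the whole Duhamel series can be rotated to imaginary time. This was used to control the driven evolution of gapless one-dimensional systems, first without interaction \cite{PS24} and then with it \cite{PSS25}. There the higher orders cancel in the scaling limit, by a mechanism related to bosonization. The extension to interacting graphene and Weyl semimetals is named as an open problem in the introduction of \cite{PSS25}. For free fields in the continuum, a derivation of the anomaly in real time is given in \cite{BS16}.

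\subsection{What is Proved Here}

We treat the driven evolution in two and three dimensions by finding the scaling limit of the Heisenberg fields themselves.
\begin{enumerate}
\item We show that in imaginary time the correlation functions in a complex external field of any size converge to those of free Dirac fields; see Theorem \ref{thm:euclid}, Subsection \ref{sec:field}.
\item We prove the same for all correlation functions in real time; see Theorem \ref{thm:real}, Subsection \ref{sec:real}. The allowed range of the coupling constant does not depend on the strength, the shape or the rate of the field.
\item We derive \eqref{NN} for interacting Weyl semimetals; see Theorem \ref{thm:anomaly}, Subsection \ref{sec:anomaly}.
\end{enumerate}

The scope of these results is as follows. The field is a polynomial in a switching function $e^{\eta t}$. Such fields are dense among the smooth ones on any compact time interval, but we do not prove the limit for every smooth field. The sample has the size of the wavelength, and the initial temperature is an arbitrarily small multiple of the level spacing. Our observables are built from quasi-particle fields. The microscopic currents considered in \cite{GMP21,PSS25} contain additional contact terms, which we do not analyze.

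\paragraph{The Setup.}
Let $d\in\{2,3\}$, and let $h(k)=\sum_{y\in\Z^d}h_ye^{-ik\cdot y}$ be a trigonometric polynomial with values in the Hermitian $n\times n$ matrices. We assume that there are finitely many nodes $k_\omega\in2\pi\mathbb Q^d/2\pi\Z^d$ with
\begin{equation}\label{cone}
h(k_\omega)=0,\qquad \|h(k)^{-1}\|\le C/\min_\omega|k-k_\omega|\quad\text{for all other }k .
\end{equation}
Examples are graphene, with or without spin, massless Wilson fermions, and the Weyl semimetal
\[
h(k)=\sigma_1\sin k_1+\sigma_2\sin k_2+\sigma_3(2-\cos k_1-\cos k_2-\cos k_3).
\]
An interaction moves the nodes and the Fermi level. As in \cite{GMP21}, we hold them in place by a counterterm. Fix real trigonometric polynomials $\vartheta_\omega$ with $\vartheta_\omega(k_{\omega'})=\delta_{\omega\omega'}$, and put $h^\nu=h+\sum_\omega\nu_\omega\vartheta_\omega$ for Hermitian matrices $\nu_\omega$.

Let $N$ run through the integers with $Nk_\omega\in2\pi\Z^d$ for all $\omega$. Put $\Lambda_N=(\Z/N\Z)^d$ and $\T^d=(\R/\Z)^d$. For a vector potential $A$ on $\T^d$, the Hamiltonian on the Fock space over $\ell^2(\Lambda_N;\C^n)$ is
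\begin{align}
H_N(A)={}&\sum_{x\in\Lambda_N}\sum_{y\in\Z^d}\exp\Big(i\int_{(x-y)/N}^{x/N}A\Big)\,c_x^*h^\nu_yc_{x-y}\nonumber\\
&+\lambda\sum_{x,y,l,l'}w_{ll'}(y)\,c^*_{x,l}c^*_{x-y,l'}c_{x-y,l'}c_{x,l}.\label{ham}
\end{align}
The line integral is taken along the straight segment, and $w$ is real and finitely supported. We consider potentials and inverse temperatures
\begin{equation}\label{protocol}
A(t,x)=\sum_{m=1}^{m_0}e^{m\eta t}A_m(x),\qquad \beta\in\{5\beta_0,6\beta_0,7\beta_0,\dots\},\quad\beta_0=\frac{2\pi}\eta,
\end{equation}
with arbitrary $\eta>0$, $m_0$ and $A_m\in C^\infty(\T^d;\R^d)$. A scalar potential of the same form can be gauged into $A$. Time is measured in units of $N$. With $K=NH_N(0)$, the initial state and the evolution are
\begin{equation}\label{evol}
\varrho_N=\frac{e^{-\beta K}}{\tr e^{-\beta K}},\qquad i\partial_tU_N=NH_N(A(t))U_N,\qquad\lim_{t\to-\infty}e^{itK}U_N(t)=1 .
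\end{equation}

The one-particle space of the limit is $\fh=\bigoplus_\omega L^2(\T^d;\C^n)$. Let $\iota_N$ map the plane wave $e^{ip\cdot x}u$ in the summand $\omega$ to $N^{-d/2}e^{i(k_\omega+p/N)\cdot x}u$ if $|p|\le\sqrt N$, and to zero otherwise. For large $N$ this is a partial isometry into $\ell^2(\Lambda_N;\C^n)$. In Subsection \ref{sec:nofield} we find Hermitian matrices $Z_\omega=1+O(\lambda)$ and $v_{\omega,i}=\partial_ih(k_\omega)+O(\lambda)$, the wave function renormalization and the renormalized velocities. They act on $\fh$ summand by summand. The \emph{quasi-particle field} is
\begin{equation}\label{qp}
\Psi_N^*(t,f)=U_N(t)^{-1}c^*(\iota_NZ^{1/2}f)\,U_N(t),\qquad\Psi_N^*(F)=\int\Psi_N^*(t,F(t))\,dt,
\end{equation}
for $f\in\fh$ and $F\in L^1(\R;\fh)$. We write $\Psi_N$ for the adjoint, and $\Psi_N^\#$ for either of the two. For small $\lambda$ we have $\|\Psi^\#_N(F)\|\le2\|F\|_{L^1}$.

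The limit is governed by the Dirac operator
\[
\cD_A=\sum_{i=1}^dv_i(-i\partial_i-A_i)\quad\text{on }\fh .
\]
Let $\Omega(t)$ be the unitary solution of $i\partial_t\Omega=\cD_{A(t)}\Omega$ with $e^{it\cD_0}\Omega(t)\to1$ as $t\to-\infty$. We abbreviate $\Omega^*F=\int\Omega(t)^*F(t)\,dt$. Finally, $\langle\cdot\rangle$ is the gauge invariant quasi-free state on the CAR algebra over $\fh$ with
\[
\langle a^*(g)a(f)\rangle=(f,\gamma_0g),\qquad\gamma_0=(1+e^{\beta\cD_0})^{-1}.
\]

\section{Integration of Scales in Imaginary Time}

Subsections \ref{sec:constr} and \ref{sec:nofield} give a version of the equilibrium construction of \cite{GM10,GMP21}, with the estimates that we need later. The external field enters in Subsection \ref{sec:field}.

\subsection{Construction}\label{sec:constr}

We work in lattice units on $\X=\R\times\Z^d$, equipped with Lebesgue measure times counting measure. Orbital indices are regarded as part of the points and are summed over. Three constants $\kappa\ge1$, $L$ and $\alpha$ will be fixed in Theorem \ref{thm:flow}, in this order. We put
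\begin{equation}\label{consts}
R=(3+3\sqrt\kappa)^2,\qquad L\ge(4R)^8,\qquad\ell_j=L^j,\qquad\eps_j=\ell_j/N .
\end{equation}
Constants $C$ never depend on $j$ or $N$.

\begin{definition}[Interactions]
An \emph{interaction} is a sequence $V=(V^{(m)})_{m\ge1}$ of complex Radon measures on $\X^{2m}$, antisymmetric in the first $m$ and in the last $m$ points. The measure $V^{(m)}$ is the kernel of a monomial in $m$ Grassmann fields $\psi^+$ and $m$ fields $\psi^-$. Let $|V^{(m)}|_{j,r}$ be the least constant which bounds the densities of all one-point marginals of $(1+\diam/\ell_j)^r|V^{(m)}|$, where $\diam$ is the diameter of the $2m$ points. Set
\[
\|V\|_{j,r}=\sum_{m\ge1}R^m\ell_j^{\,d+1-md}\,|V^{(m)}|_{j,r}.
\]
For a function $f$ on $\X$, the interaction $fV$ is obtained by multiplying each kernel by the mean of $f$ over its points.
\end{definition}

Quadratic interactions ($m=1$) are identified with operators. On them $|\cdot|_{j,r}$ is submultiplicative and dominates the operator norm. A translation invariant operator, its kernel and its symbol are denoted by the same letter.

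The physical system lives on the torus $\X/(\beta N\Z\times N\Z^d)$, with fields that are antiperiodic in time. For a covariance $g$ on $\X$, let $g^N$ be the corresponding signed sum over images. A periodic interaction defines a functional of the fields on the torus: one integrates its first point over a fundamental domain and the others over $\X$.

\begin{definition}[Admissible Covariances]
A covariance $g$ has \emph{determinant constant} $c$ if
\[
\big|\det\big((u_a,u_b')\,g(\bx_a-\by_b)\big)_{a,b\le k}\big|\le c^k
\]
for all $k$, all points, and all unit vectors $u_a,u'_b$ in a Hilbert space. It is \emph{admissible at scale $j$} if
\[
|g|_{j,5}\le\alpha\ell_j,\qquad\|g(\bx)\|\le\alpha\ell_j^{-d}(1+|\bx|/\ell_j)^{-5},
\]
and if $g$ and $g^N$ have determinant constant $\kappa\ell_j^{-d}$. For $g^N$ this is required only when $\eps_j$ is below a threshold independent of $j$, which may depend on $L$ and $\beta$.
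\end{definition}

We use three facts about determinant constants. By Gram's inequality, $(2\pi)^{-d-1}\int\|g(\bk)\|\,d\bk$ is one for $g$, and the corresponding Riemann sum is one for $g^N$. By the Laplace expansion, their square roots are subadditive in $g$. Finally, by the theorem of de Siqueira Pedra and Salmhofer \cite{PS08}, the covariance $g_*(\bk)=(ik_0+1)^{-1}$ and all $g_*^N$ have a universal determinant constant. At a jump in time we always take the limit from the left.

We also use the fermionic tree formula \cite{GK85,Les87}; see \cite{GMR21} for an exposition. It states that the truncated Gaussian expectation of $s$ even monomials equals
\begin{equation}\label{tree}
\sum_T\pm\prod_{(\bx,\by)\in T}g(\bx-\by)\int dP_T(t)\,\det\big(t_{i(\bx)i(\by)}\,g(\bx-\by)\big).
\end{equation}
Here $T$ runs over the sets of $s-1$ contractions which join the monomials to a tree. The determinant is formed with the remaining fields, and $i(\bx)$ is the monomial containing $\bx$. The probability measure $P_T$ is supported on Gram matrices of $s$ unit vectors.

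\begin{construction}[Integration Maps]
Expand $-\log\E_g\,e^{-V(\psi+\cdot)}$ in truncated expectations, insert \eqref{tree}, and drop the terms without external fields. The result is $\cR(V)=\sum_{s\ge1}\cR^{[s]}(V,\dots,V)$, where $\cR^{[s]}$ is $s$-linear. Define $\cR^N$ by the same formula, with $g$ on the lines of $T$ but $g^N$ in the determinants.
\end{construction}

For periodic $V$, the interaction $\cR^N(V)$ represents $-\log\E_{g^N}e^{-V(\psi+\cdot)}$ on the torus, up to a constant. To see this, unfold the sum over images on each line of $T$ by translating the subtree behind that line. For quadratic $M$ no determinants occur, so
\begin{equation}\label{quad}
\cR^N(M)=\cR(M)=M(1+gM)^{-1},\qquad\cR^{[1]}(M)=M .
\end{equation}

\begin{lemma}[One Step]\label{lem:step}
Let $g$ be admissible at scale $j$, and let $r\in\{0,5\}$.
\begin{enumerate}
\item[(a)] For $\cR$, and likewise for $\cR^N$,
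\[
\|\cR^{[s]}(V_1,\dots,V_s)\|_{j+1,r}\le RL\,\alpha^{s-1}\prod_i\|V_i\|_{j,r}.
\]
For the non-quadratic part of the result, $RL$ may be replaced by $R^2/L$. In particular, on the ball $\|V\|_{j,r}\le1/(2\alpha)$ both maps are analytic, have Lipschitz constant $4RL\le L^{9/8}$, and have second derivative bounded by $C$.
\item[(b)] If $\|V\|_{j,5}\le1/(2\alpha)$, then $\|\cR^N(V)-\cR(V)\|_{j+1,0}\le C\eps_j^2\|V\|_{j,5}$.
\item[(c)] If $\|V\|_{j,5}\le1/(2\alpha)$ and $f$ is bounded and Lipschitz, then the derivative $\cR'$ obeys
\[
\|\cR'(V)[fY]-f\,\cR'(V)[Y]\|_{j+1,0}\le C\ell_j\operatorname{Lip}(f)\|Y\|_{j,5}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a term whose vertices have $2m_1,\dots,2m_s$ fields, with $2m$ external fields and a determinant of size $k$. Then $\sum m_i=m+k+s-1$. Let $\Delta$ be the diameter of \emph{all} its points. The weight $(1+\Delta/\ell_j)^r$ is at most the product of the weights of the vertices and of the lines. Bound the determinant and integrate from the leaves of the tree to the root. This bounds each weighted marginal by
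\[
(\kappa\ell_j^{-d})^k(\alpha\ell_j)^{s-1}\prod_i|V_i^{(m_i)}|_{j,r}.
\]
After multiplication by $\ell_j^{d+1-md}$, the powers of $\ell_j$ combine to $\prod_i\ell_j^{d+1-m_id}$.

For $s\ge2$ there are $(s-2)!/\prod(d_i-1)!$ trees with degrees $d_i$. The lines at vertex $i$ can be attached in at most $d_i!\binom{2m_i}{d_i}$ ways. Every other field is either external or costs $\sqrt\kappa$; for later use we charge it $3\sqrt\kappa$. The factor $(s-2)!$ is cancelled by the factor $1/s!$ of the cumulant expansion, and
\[
\sum_{d_i}d_i\binom{2m_i}{d_i}(1+3\sqrt\kappa)^{2m_i-d_i}\le R^{m_i}.
\]
For $s=1$ the corresponding factor is $(1+3\sqrt\kappa)^{2m_1}\le R^{m_1}$. Hence
\begin{equation}\label{basic}
\sum_m\ell_j^{d+1-md}\,|\cR^{[s]}(V_1,\dots,V_s)^{(m)}|_{j,r}\le\alpha^{s-1}\prod_i\|V_i\|_{j,r},
\end{equation}
even with $\Delta$ in place of $\diam$ on the left. Passing to $\|\cdot\|_{j+1,r}$ costs the factor $R^mL^{d+1-md}$. This is $RL$ for $m=1$ and at most $R^2/L$ for $m\ge2$.

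(b) Put $c=\min(1,\beta)/2$. Where $\Delta>cN$ we have $1\le C\eps_j^2(1+\Delta/\ell_j)^5$, and we estimate the two maps separately by \eqref{basic}. Where $\Delta\le cN$, the entries of the two determinants differ by at most $C\ell_j^{-d}\eps_j^5$, because $5>d+1$. Convex combinations of $g$ and $g^N$ have determinant constant $2\kappa\ell_j^{-d}$. Differentiating along the segment between them bounds the difference of the determinants by
\[
Ck^2\ell_j^{-d}\eps_j^5(2\kappa\ell_j^{-d})^{k-1}\le C\eps_j^5(9\kappa\ell_j^{-d})^k .
\]
The count in (a) allows for this.

(c) In each term the two means of $f$ differ by at most $\operatorname{Lip}(f)\Delta$. Now use \eqref{basic}.
\end{proof}

\subsection{The Flow without Field}\label{sec:nofield}

Let $\chi:\R^{d+1}\to[0,1]$ be smooth and radial, equal to one for $|\bq|\le\frac12$ and to zero for $|\bq|\ge1$. Put $\bk_\omega=(0,k_\omega)$ and
\[
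\chi_0=1,\qquad\chi_j(\bk)=\sum_\omega\chi(\ell_j(\bk-\bk_\omega))\quad(j\ge1).
\]
We take $L$ so large that the balls of radius $2/L$ around the nodes are disjoint. Let $V_0$ be the quartic term of \eqref{ham}, integrated over time, and let $D_0(\bk)=ik_0+h^\nu(k)$. Define recursively
\begin{equation}\label{flow}
g_j=(\chi_j-\chi_{j+1})D_j^{-1},\qquad\cR_j(V_j)=\Sigma_{j+1}+V_{j+1},\qquad D_{j+1}=D_j+\chi_{j+1}\Sigma_{j+1}.
\end{equation}
Here $\cR_j$ is the map belonging to $g_j$, and $\Sigma_{j+1}$ is the quadratic part of $\cR_j(V_j)$.

\begin{theorem}[Flow without Field]\label{thm:flow}
There are $\kappa,L,\alpha$ and $\lambda_0>0$, depending only on $h$, $w$ and the $\vartheta_\omega$, with the following property. For $|\lambda|\le\lambda_0$ there is $\nu=O(\lambda)$ such that every $g_j$ is admissible at scale $j$, and:
\begin{enumerate}
\item[(a)] $\|V_j\|_{j,5}\le\ell_j^{-1/2}/(8\alpha)$ and $\|g_j(\bk)\|\le C/\min_\omega|\bk-\bk_\omega|$;
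\item[(b)] $\|D_j(\bk)^{-1}\|\le2/|k_0|$ for $k_0\ne0$;
\item[(c)] there are Hermitian $Z_\omega=1+O(\lambda)$ and $\tilde v_{\omega,i}=\partial_ih(k_\omega)+O(\lambda)$ with
\[
\|D_j(\bk_\omega+\bq)-iq_0Z_\omega-q\cdot\tilde v_\omega\|\le C\ell_j^{-3/2}\qquad\text{for }|\bq|\le1/\ell_j .
\]
\end{enumerate}
\end{theorem}

From now on we fix this $\nu$ and put $v_i=Z^{-1/2}\tilde v_iZ^{-1/2}$.

\begin{proof}
Let $\zeta>0$ be small. We first run a modified recursion for every $\nu$ with $\max_\omega\|\nu_\omega\|\le\zeta$. In the definition of $g_j$, add a constant matrix to $D_j$ near each node, so that its value
\[
m_{j,\omega}=\nu_\omega+\sum_{1\le i\le j}\Sigma_i(\bk_\omega)
\]
at $\bk_\omega$ is replaced by its radial retraction to the ball of radius $\zeta/\ell_j$. For $j=0$ this changes nothing. We show by induction that $g_j$ is admissible and that
\begin{equation}\label{ind}
\|V_j\|_{j,5}\le\ell_j^{-1/2}\|V_0\|_{0,5},\qquad|\Sigma_j|_{j,5}\le C|\lambda|\ell_j^{-3/2}.
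\end{equation}
If $g_j$ is admissible and $\lambda$ is small, Lemma \ref{lem:step}(a) (One Step) gives \eqref{ind} for $j+1$, since $2R^2/L\le L^{-1/2}$. So it remains to deduce the admissibility of $g_j$ from \eqref{ind} for the indices up to $j$.

Let $j\ge1$. Put $\tilde\chi_{j,\omega}(\bk)=\chi(\ell_j(\bk-\bk_\omega)/2)$ and $\tilde\chi_j=\sum_\omega\tilde\chi_{j,\omega}$. For $\by\in\X$,
\[
\big|\tilde\chi_{j,\omega}\,(e^{-i(\bk-\bk_\omega)\cdot\by}-1)\big|_{j,5}\le C\frac{|\by|}{\ell_j}\Big(1+\frac{|\by|}{\ell_j}\Big)^4 .
\]
Integrating this against the kernel of a translation invariant operator $S$ gives
\[
|\tilde\chi_{j,\omega}(S-S(\bk_\omega))|_{j,5}\le C(\ell_i/\ell_j)|S|_{i,5}\qquad(i\le j).
\]
Write the modified $D_j$ as $ik_0+h+S_j$, and apply the last bound to $h^\nu-h$ and to each $\chi_i\Sigma_i$. This yields $|\tilde\chi_jS_j|_{j,5}\le C(\zeta+|\lambda|)/\ell_j$. By \eqref{cone} and integration by parts, $G_j=(\tilde\chi_j-\chi_{j+2})(ik_0+h)^{-1}$ satisfies $|G_j|_{j,5}\le C\ell_j$. These constants depend on $L$ but not on $\alpha$. For small $\zeta$ and $\lambda$ the Neumann series in
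\[
g_j=(\chi_j-\chi_{j+1})(1+G_j\tilde\chi_jS_j)^{-1}G_j
\]
converges, and we get
\begin{equation}\label{gbound}
|g_j|_{j,5}\le C\ell_j,\qquad\|g_j(\bk)\|\le2\|(ik_0+h(k))^{-1}\|.
\end{equation}
The pointwise decay follows from $g_j=\tilde\chi_jg_j$. By the second bound in \eqref{gbound}, the integral of $\|g_j(\bk)\|$ and its sufficiently fine Riemann sums are at most $\ell_j^{-d}$ times a constant which does \emph{not} depend on $L$.

For $j=0$ the second bound in \eqref{gbound} also holds if $\zeta$ is small. The symbol $g_0-g_*$ is smooth, and it is $O(k_0^{-2})$ together with all its derivatives. Its integral is bounded independently of $L$. So $g_0$ decays rapidly, and by the three facts above it has a determinant constant independent of $L$. Thus we can fix $\kappa$, then $L$, then $\alpha$ and $\zeta$, and finally $\lambda_0$. This closes the induction.

Consider the antilinear, order reversing map $\psi^\pm(x_0,x)\mapsto\psi^\mp(-x_0,x)$. It preserves $V_0$ and, by induction, every step of the recursion. Hence $\Sigma_j(k_0,k)^*=\Sigma_j(-k_0,k)$. Each term of the tree expansion is continuous in $\nu$, and the series converge uniformly. Therefore
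\[
\nu\longmapsto\Big(-\sum_{i\ge1}\Sigma_i(\bk_\omega)\Big)_\omega
\]
is a continuous map from our ball of Hermitian matrices to the ball of radius $C|\lambda|\le\zeta$. By Brouwer's theorem it has a fixed point. There $\|m_{j,\omega}\|\le C|\lambda|\ell_j^{-3/2}$. For small $\lambda$ the retraction is then never active, and the modified recursion is \eqref{flow}. This proves (a).

By \eqref{ind}, the derivatives of order $a\le2$ of the symbols $\Sigma_i$ and $\chi_i\Sigma_i$ are $O(|\lambda|\ell_i^{a-3/2})$. So $\|\partial_0D_j-i\|\le\frac12$. Since $D_j(0,k)$ is Hermitian, (b) follows. Moreover $D_\infty=D_0+\sum_i\Sigma_i$ is of class $C^1$ and vanishes at the nodes. Put $iZ_\omega=\partial_0D_\infty(\bk_\omega)$ and $\tilde v_{\omega,i}=\partial_iD_\infty(\bk_\omega)$. For $|\bq|\le1/\ell_j$ we have $D_j=D_0+\sum_{i<j}\Sigma_i+O(\ell_j^{-3/2})$, and Taylor's formula gives (c).
\end{proof}

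Next we follow a constant vector potential to first order. For $i=1,\dots,d$ let $Y^i_0$ be the quadratic interaction with symbol $-\partial_ih^\nu$, and put $Y^i_{j+1}=\cR_j'(V_j)[Y^i_j]$.

\begin{lemma}[Current Vertex]\label{lem:vertex}
We have $\|Y^i_j\|_{j,5}\le C\ell_j$. There are translation invariant quadratic interactions $Y^i_\infty$ with $|Y^i_\infty|_{0,0}<\infty$ and $\|Y^i_j-Y^i_\infty\|_{j,0}\le C\ell_j^{1/2}$.
\end{lemma}

\begin{proof}
Split $Y^i_j=Y'_j+Y''_j$ into its quadratic part and the rest. Let $y'_j$ and $y''_j$ be their norms $\|\cdot\|_{j,5}$ divided by $\ell_j$. By \eqref{quad}, Lemma \ref{lem:step}(a) and Theorem \ref{thm:flow}(a),
\begin{align*}
y''_{j+1}&\le L^{-1}y''_j+C\ell_j^{-1/2}(y'_j+y''_j),\\
\ell_{j+1}^{-1}\|Y'_{j+1}-Y'_j\|_{j+1,5}&\le Ry''_j+C\ell_j^{-1/2}(y'_j+y''_j).
\end{align*}
Also $\ell_{j+1}^{-1}\|Y'_j\|_{j+1,5}\le y'_j$. So $y'_j+2Ry''_j$ grows at most by the factor $1+C\ell_j^{-1/2}$ in step $j$, and stays bounded. The first inequality now gives $y_j''\le C\ell_j^{-1/2}$. The second gives $|Y'_{j+1}-Y'_j|_{0,0}\le C\ell_j^{-1/2}$. Put $Y_\infty^i=\lim_jY'_j$.
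\end{proof}

The symbol of $Y_\infty^i$ is bounded and continuous. We set $\Gamma_{\omega,i}=-Y^i_\infty(\bk_\omega)$.

\subsection{The Flow with Field}\label{sec:field}

Let $\sA\in C^1(\R/\beta\Z\times\T^d;\C^d)$. Let $G$ solve $\partial_\tau G=-NH_N(\sA(\tau))G$ with $G(0)=1$. The \emph{Schwinger functions} are defined for $\beta>\tau_1>\dots>\tau_m\ge0$ by
\begin{equation}\label{schwinger}
\frac1{\tr G(\beta)}\tr\Big[G(\beta)\prod_{i=1}^mG(\tau_i)^{-1}c^{\#}(\iota_NZ^{1/2}f_i)\,G(\tau_i)\Big],
\end{equation}
and are extended antisymmetrically and antiperiodically. We test them with elements of $\fk=L^2([0,\beta];\fh)$, on which $\partial_\tau$ carries antiperiodic boundary conditions. A \emph{mode} is a function $\beta^{-1/2}e^{i(p_0\tau+p\cdot x)}$ times a basis vector of $\C^n$ at one node, where $p_0\in\frac\pi\beta(2\Z+1)$ and $p\in2\pi\Z^d$. We label it by $\bp=(p_0,p)$.

\begin{theorem}[Limit in Imaginary Time]\label{thm:euclid}
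Suppose that $\partial_\tau+\cD_\sA$ is invertible on $\fk$. Then $\tr G(\beta)\ne0$ for large $N$. The Schwinger functions, tested with any fixed modes, converge to the quasi-free ones with two-point function $(\partial_\tau+\cD_\sA)^{-1}$. Moreover, for large $N$ the two-point function obeys
\begin{equation}\label{poly}
|S_N(\bp,\bp')|\le C(1+|\bp|+|\bp'|)
\end{equation}
for all modes. The constant and the threshold for $N$ are uniform on compact sets of such $\sA$.
\end{theorem}

The idea is to follow the field to first order only, up to the length $N^{1/4}$. By then the interaction has become so weak that the rest of the flow stays close to a Gaussian one, in which the field can be summed exactly. The coupling to the field is identified after the limit has been taken.

\begin{proof}
\emph{Step 1: The exact flow.} Put $\sa(\bx)=\sA(\bx/N)$. Let $X_0$ be the quadratic interaction belonging to $H_N(\sA)-H_N(0)$. Expanding the phases in \eqref{ham} gives
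\begin{equation}\label{X0}
\|X_0-N^{-1}\sa\cdot Y_0\|_{0,0}\le CN^{-2}.
\end{equation}
Write $C_j=\chi_jD_j^{-1}$, as a covariance on the torus, and set
\[
W_0=V_0+X_0,\qquad W_{j+1}=\cR_j^N(W_j)-\Sigma_{j+1}.
\]
By the Dyson series and Wick's rule, \eqref{schwinger} equals $\E_{C_0}[e^{-W_0}F]/\E_{C_0}[e^{-W_0}]$, where $F$ is the corresponding product of fields. A mode $\bp$ at the node $\omega$ has lattice momentum $\bk_\omega+\bp/N$.

Fix a small $\delta>0$, and let $j_*$ be the largest $j$ with $\eps_j\le\delta$. Suppose that $F$ involves only modes at which $\chi_j=1$, and that $\|W_i\|_{i,0}\le1/(2\alpha)$ for $i<j\le j_*$. Then
\begin{equation}\label{exact}
\E_{C_0}[e^{-W_0}F]=\mathcal N_j\,\E_{C_j}[e^{-W_j}F],
\end{equation}
where $\mathcal N_j\ne0$ does not depend on $F$. Indeed, $C_i=g_i^N+\chi_{i+1}D_i^{-1}$, and $g_i$ vanishes at the modes of $F$. Integrating the part $g_i^N$ turns $W_i$ into $\cR_i^N(W_i)$ plus a constant, whose series converges by the proof of Lemma \ref{lem:step}(a). This identity holds for $zW_i$ as a power series in $z$, and hence at $z=1$ by analyticity. Absorbing $\Sigma_{i+1}$ then changes the covariance $\chi_{i+1}D_i^{-1}$, which has finite rank, into $C_{i+1}$. It also produces the factor $\det(D_i^{-1}D_{i+1})$, which is non-zero by Theorem \ref{thm:flow}(b).

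\emph{Step 2: Comparison with a Gaussian flow.} Let $j_0=\lfloor j_*/4\rfloor$, so that $\ell_{j_0}$ is of order $N^{1/4}$. Put $M=N^{-1}\sa\cdot Y_\infty$ and
\[
\tilde X_j=N^{-1}\sa\cdot Y_j\quad(j<j_0),\qquad\tilde X_j=M\Big(1+\sum_{j_0\le i<j}g_iM\Big)^{-1}\quad(j_0\le j\le j_*).
\]
We have $|M|_{0,0}\le C/N$ and $\sum_{i<j}|g_i|_{0,0}\le\alpha\ell_j$. With Lemma \ref{lem:vertex} (Current Vertex) this gives $\|\tilde X_j\|_{j,0}\le C\eps_j\le1/(8\alpha)$, if $\delta$ is small in terms of $\sA$. For $j<j_0$ the same holds in the norm $\|\cdot\|_{j,5}$. Consider the defect
\[
b_j=\|\cR_j^N(V_j+\tilde X_j)-\cR_j(V_j)-\tilde X_{j+1}\|_{j+1,0}.
\]
For $j<j_0-1$, replace $\cR^N_j$ by $\cR_j$, linearize at $V_j$, and pull out $\sa$. By Lemma \ref{lem:step}(b), (a) and (c), each of these operations costs $C\eps_j^2$. For $j=j_0-1$, Lemma \ref{lem:vertex} adds the error $C\eps_j\ell_j^{-1/2}$. For $j\ge j_0$ we have $\tilde X_{j+1}=\cR_j^N(\tilde X_j)$ by \eqref{quad}. The bound on the second derivative and Lemma \ref{lem:step}(b) then give
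\[
b_j\le C\|V_j\|_{j,5}\big(\|\tilde X_j\|_{j,0}+\eps_j^2\big)\le C\eps_j\ell_j^{-1/2}.
\]
The error $e_j=\|W_j-V_j-\tilde X_j\|_{j,0}$ satisfies $e_{j+1}\le L^{9/8}e_j+b_j$ as long as $e_j\le1/(4\alpha)$. An error made at scale $i$ is thus amplified at most by $\eps_i^{-9/8}$. Together with \eqref{X0} we obtain, by induction on $j\le j_*$ and for large $N$,
\begin{equation}\label{err}
e_j\le C\sum_{i\le j_0}\eps_i^{7/8}+C\sum_{i\ge j_0-1}\eps_i^{-1/8}\ell_i^{-1/2}\le CN^{-1/32}.
\end{equation}
So \eqref{exact} holds up to $j=j_*$, and $\|W_{j_*}-\tilde X_{j_*}\|_{j_*,0}\to0$.

\emph{Step 3: The last scale.} The number of modes in the support of $\chi_{j_*}$ is bounded uniformly in $N$. Expand the fields in the functions $\beta^{-1/2}N^{-d/2}e^{i(\bk_\omega+\bp/N)\cdot\bx}$. The coefficients $\hat\psi^\pm_\bp$ have covariance $C_{j_*}/N$, which is bounded by Theorem \ref{thm:flow}(b). A periodic interaction $W$ becomes a polynomial in them, whose coefficients of degree $2m$ are at most $CN^{d+1-md}|W^{(m)}|_{0,0}\le C\|W\|_{j_*,0}$. Hence, for $\|W\|_{j_*,0}\le1/(2\alpha)$ and fixed $F$,
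\begin{equation}\label{last}
\big|\E_{C_{j_*}}[e^{-W}F]-\E_{C_{j_*}}[e^{-\tilde X_{j_*}}F]\big|\le C\|W-\tilde X_{j_*}\|_{j_*,0}.
\end{equation}
The second integral is Gaussian. Its normalization is $\det(1+C_{j_*}\tilde X_{j_*})$, and its two-point function is $(1+C_{j_*}\tilde X_{j_*})^{-1}C_{j_*}$. Put $g=\sum_{j_0\le j<j_*}g_j$ and $\tilde C=g+C_{j_*}$. As operators on the torus,
\begin{equation}\label{factor}
1+\tilde CM=(1+C_{j_*}\tilde X_{j_*})(1+gM).
\end{equation}

Let $\Pi_N$ project onto the lattice momenta in the support of $\chi_{j_0}$, and identify these with modes in $\fk$. Put $\sD=Z\partial_\tau-i\tilde v\cdot\nabla$. By Theorem \ref{thm:flow}, the symbol of $\tilde C/N$ is $O(1/|\bp|)$ and converges at every fixed mode to that of $\sD^{-1}$. So $\tilde C/N$ converges in norm to the compact operator $\sD^{-1}$.

The operators $NM=\frac12(\sa\cdot Y_\infty+Y_\infty\cdot\sa)$ are bounded by $C\|\sA\|_\infty$. Their compressions by $\Pi_N$ converge strongly to $-\sA\cdot\Gamma$, and the adjoints converge strongly too. This is evident for trigonometric polynomials $\sA$, and follows in general by uniform approximation. Therefore $\tilde CM\Pi_N\to-\sD^{-1}\sA\cdot\Gamma$ in norm, uniformly on compact sets of $\sA$.

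Assume for the moment that $\sD-\sA\cdot\Gamma$ is invertible. Since $\tilde C=\Pi_N\tilde C$, the operator $1+\tilde CM$ is block triangular, and its inverse is uniformly bounded for large $N$. By \eqref{factor}, so is the inverse of $1+C_{j_*}\tilde X_{j_*}$. As the rank of $C_{j_*}$ is bounded, we get
\begin{equation}\label{det}
|\det(1+C_{j_*}\tilde X_{j_*})|\ge c>0 .
\end{equation}
With \eqref{exact} and \eqref{last} this shows that $\tr G(\beta)\ne0$.

Given finitely many modes, choose $\delta$ so small that $\chi_{j_*}=1$ at all of them. Then $g$ vanishes there. By \eqref{factor}, the Gaussian two-point function between these modes equals $(1+\tilde CM)^{-1}\tilde C$. Thus the correlations of the $\hat\psi^\pm_\bp$ converge to the quasi-free ones with two-point function $(\sD-\sA\cdot\Gamma)^{-1}$.

\emph{Step 4: The charge is not renormalized.} Let $\theta(x)$ be a small real trigonometric polynomial. Step 3 applies to $\sA=0$ and to $\sA=\nabla\theta$. By the exact gauge covariance of \eqref{ham}, the two lattice two-point functions differ by conjugation with $e^{i\theta(x/N)}$. At $\sA=0$ the two-point function has operator norm at most $\beta$, by H\"older's inequality for traces. So we may pass to the limit, and find
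\[
(\sD-\nabla\theta\cdot\Gamma)^{-1}=e^{i\theta}\sD^{-1}e^{-i\theta}=(\sD-\nabla\theta\cdot\tilde v)^{-1}.
\]
Hence $\Gamma=\tilde v$, and $\sD-\sA\cdot\Gamma=Z^{1/2}(\partial_\tau+\cD_\sA)Z^{1/2}$ for every $\sA$. The assumption made in Step 3 is therefore that of the theorem. In view of the factors $Z^{1/2}$ in \eqref{schwinger}, the asserted convergence follows.

\emph{Step 5: High frequencies.} Now keep $\delta$ fixed. Let $F=\hat\psi^-_\bp\hat\psi^+_{\bp'}$ for any two modes, and put $\mu=1+|\bp|+|\bp'|$. Let $j\le j_*$ be the largest index with $\chi_j=1$ at both modes. Then $1/\eps_j\le C\mu$. We can represent $F$ by a periodic kernel of modulus $1/(\beta N^{d+2})$, supported on pairs of points in the same fundamental cell. Thus $\|F\|_{j,0}\le R\eps_j$.

Since $F^2=0$, we have $e^{-W_j}(1-zF)=e^{-W_j-zF}$. Continue the flow from $W_j+zF$. By the Lipschitz bound, this changes each later $W_i$ by at most $R|z|\eps_j^{-1/8}\le C|z|\mu$. If $|z|\mu$ is below a small constant, the flow stays in the ball of Lemma \ref{lem:step}(a), and its last integral does not vanish, by \eqref{last} and \eqref{det}. So the expectation of $1-zF$ has no zero in that disc. Hence the expectation of $F$ is at most $C\mu$ in modulus, which is \eqref{poly}. All the estimates used are uniform on compact sets of $\sA$.
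\end{proof}

\section{Application to the Driven Semimetal}

We return to the real-time problem \eqref{protocol}--\eqref{qp}. The first subsection establishes the scaling limit. The second computes the charge that has been pumped into a node.

\subsection{Many-Body Time-Evolution}\label{sec:real}

\begin{theorem}[Limit in Real Time]\label{thm:real}
Let $|\lambda|\le\lambda_0$, and let $\nu$, $Z$, $v$ be given by Theorem \ref{thm:flow} (Flow without Field). For all $A$ and $\beta$ as in \eqref{protocol}, and all $F_1,\dots,F_m\in L^1(\R;\fh)$,
\[
\lim_{N\to\infty}\tr\big[\varrho_N\Psi_N^{\#_1}(F_1)\cdots\Psi_N^{\#_m}(F_m)\big]=\big\langle a^{\#_1}(\Omega^*F_1)\cdots a^{\#_m}(\Omega^*F_m)\big\rangle .
\]
\end{theorem}

Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\Psi^0_N$ for the field with $A=0$. The proof rests on two lemmas. The first continues the two-point function to real time. The second says, uniformly in $N$, that the external field has no effect in the distant past. Together they reduce all correlation functions to equilibrium.

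\begin{lemma}[Two-Point Function]\label{lem:two}
Theorem \ref{thm:real} holds for $m=2$. In particular,
\[
\limsup_{N\to\infty}\|\Psi_N^\#(F)\varrho_N^{1/2}\|_2\le\|\Omega^*F\|.
\]
\end{lemma}

\begin{lemma}[Early Times]\label{lem:early}
Let $\phi\in L^1(\R)$, let $f\in\fh$ be a trigonometric polynomial, and put $F_b(t)=\phi(t-b)f$. Then
\[
\lim_{b\to-\infty}\limsup_{N\to\infty}\big\|\big(\Psi^\#_N(F_b)-\Psi_N^{0\#}(F_b)\big)\varrho_N^{1/2}\big\|_2=0 .
\]
\end{lemma}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:real} (Limit in Real Time)]
Let $A=0$ at first. Take the fields at complex times $t_i-i\tau_i$, with fixed trigonometric polynomials $f_i$. By H\"older's inequality, the correlation function is bounded uniformly in $N$ on the tube $\beta\ge\tau_1\ge\dots\ge\tau_m\ge0$. For $t_i=0$ it is the Schwinger function. By Theorem \ref{thm:euclid} (Limit in Imaginary Time), every locally uniform limit agrees there with the quasi-free correlation function. So it agrees with it on the whole open tube.

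To reach real times, note that for a function $u$ holomorphic near the region concerned, and for $\phi\in C_c^\infty(\R)$, the Cauchy--Riemann equations give
\begin{equation}\label{bdry}
\Big\|\int\phi(t)\big(u(t+i\tau)-u(t)\big)dt\Big\|\le|\tau|\,\|\phi'\|_{L^1}\sup\|u\| .
\end{equation}
The same holds in several variables, along a ray into the tube. Hence the smeared boundary values converge. By density this proves the theorem for $A=0$.

Now let $A$ be general. The map $\Omega^*:L^1(\R;\fh)\to\fh$ has the bounded right inverse $g\mapsto\phi(t)\Omega(t)g$, where $\phi$ is a Gaussian of integral one. By density we may therefore assume that each $g_i=\Omega^*F_i$ is a trigonometric polynomial. Put $G_{i,b}(t)=\phi(t-b)e^{-it\cD_0}g_i$, and abbreviate $x_i=\Psi_N^{\#_i}(F_i)$ and $y_i=\Psi_N^{0\#_i}(G_{i,0})$. Then
\[
x_i-y_i=\Psi_N^{\#_i}(F_i-G_{i,b})+\big(\Psi_N^{\#_i}-\Psi_N^{0\#_i}\big)(G_{i,b})+\Psi_N^{0\#_i}(G_{i,b}-G_{i,0}).
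\]
Multiply by $\varrho_N^{1/2}$, let $N\to\infty$, and then let $b\to-\infty$. The first term vanishes by Lemma \ref{lem:two} (Two-Point Function), because $\Omega^*G_{i,b}\to g_i$. The third vanishes by the same lemma with $A=0$. The second vanishes by Lemma \ref{lem:early} (Early Times), after expanding $g_i$ in finitely many eigenvectors of $\cD_0$. Thus $\|(x_i-y_i)\varrho_N^{1/2}\|_2\to0$.

Shifting the time integral by $\pm i\beta/2$ shows that $\varrho_N^{-1/2}y_i\varrho_N^{1/2}$ is bounded uniformly in $N$. Therefore every term in
\[
(x_1\cdots x_m-y_1\cdots y_m)\varrho_N^{1/2}=\sum_ix_1\cdots x_{i-1}\,(x_i-y_i)\varrho_N^{1/2}\prod_{l>i}\varrho_N^{-1/2}y_l\varrho_N^{1/2}
\]
tends to zero in $\|\cdot\|_2$. The case $A=0$, applied to $y_1\cdots y_m$, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two} (Two-Point Function)]
We begin with the Wick rotation of \cite{GLMP24}, in operator form. The function $H_N(A(z))$ is entire and has period $i\beta_0$. It tends exponentially to $H_N(0)$ as $\operatorname{Re}z\to-\infty$. By the Dyson series, $U_N$ extends to an entire function with invertible values, and
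\[
U_N(\bar z)^*=U_N(z)^{-1},\qquad U_N(z-i\beta_0)=U_N(z)e^{-\beta_0K}.
\]
For $T\in\R$ put $\sA_T(\tau)=A(T-i\tau)$. For this field, $G(\tau)=U_N(T-i\tau)U_N(T)^{-1}$ and $G(\beta)=U_N(T)e^{-\beta K}U_N(T)^{-1}$. So \eqref{schwinger} is the expectation in $\varrho_N$ of the fields $\Psi_N^\#(T-i\tau_i,f_i)$.

Next we check that $\partial_\tau+\cD_{\sA_T}$ is invertible. The operator $(\partial_\tau+\cD_0)^{-1}v\cdot\sA_T$ is compact. It is a polynomial in $s=e^{\eta T}$ and vanishes at $s=0$. By the analytic Fredholm theorem, the set of $s\in\C$ for which it has the eigenvalue one is discrete. This set is also invariant under rotations, which are implemented by translations in $\tau$. Since it does not contain $0$, it is empty. Thus Theorem \ref{thm:euclid} applies, uniformly for $T\le T_0$, where $T_0$ is arbitrary.

For a trigonometric polynomial $f$ consider the entire function
\[
u_N(z)=\Psi_N^\#(z,f)\varrho_N^{1/2},
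\]
with values in the Hilbert--Schmidt operators. Let $u_N'$ belong to a second polynomial $f'$. For $0<\tau,\tau'<\beta/2$, the scalar product $(u_N(T+i\tau),u'_N(T+i\tau'))$ is a two-point Schwinger function of $\sA_T$ at the times $\tau$ and $-\tau'$. So \eqref{poly} gives
\[
\Big\|\int\phi(\tau)u_N(T+i\tau)\,d\tau\Big\|_2\le C\|\phi\|_{C^2},\qquad\phi\in C_c^\infty(0,\beta/2).
\]
By the mean value property, with a smooth radial weight, $\|u_N(z)\|_2$ is at most $C$ times the inverse cube of the distance from $z$ to the boundary of the strip. On the real axis $\|u_N\|_2\le2\|f\|$. Now apply the maximum principle to $((z-T)^2-1)^3u_N(z)$ on a rectangle with base $[T-1,T+1]$. For all $T_0$ and all $\tau_0<\beta/2$ we obtain, uniformly in large $N$,
\begin{equation}\label{strip}
\|u_N(z)\|_2\le C\qquad\text{for }\operatorname{Re}z\le T_0,\quad0\le\operatorname{Im}z\le\tau_0 .
\end{equation}
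Hence the kernels $(u_N(z),u_N'(z'))$ form a normal family of holomorphic functions of $(\bar z,z')$. A limit point is determined by its values at imaginary $z$ and $z'$. These are given by $(\partial_\tau+\cD_{\sA_0})^{-1}$, according to Theorem \ref{thm:euclid}. So the kernels converge. By \eqref{bdry} and \eqref{strip}, their smeared values at real times converge as well.

To identify the limit, let $\Pi$ be a Fourier projection of finite rank in $\fh$. Apply the same argument to free fermions on $\Pi\fh$ with one-particle Hamiltonian $\Pi\cD_{A(t)}\Pi$, and let $\Pi\uparrow1$. Since $(\partial_\tau+\cD_0)^{-1}$ is compact, their two-point Schwinger functions converge in norm to $(\partial_\tau+\cD_{\sA_T})^{-1}$, uniformly for $T\le T_0$. So their real-time two-point functions have the same limit as those of the lattice model. By the Dyson series, their one-particle evolutions converge strongly to $\Omega(t)$. The limit is therefore the one claimed.
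\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:early} (Early Times)]
We may assume $\phi\in C_c^\infty(\R)$. For $s\in\C$ let $u_N^s(z)$ be the function $u_N(z)$ for the potential $\sum_ms^me^{m\eta t}A_m$. It is entire in $(s,z)$. If $s=e^{\eta b}$ with $b\in\C$, the corresponding evolution is $U_N(z+b)e^{ibK}$. Hence
\begin{equation}\label{shift}
u_N^s(z)=e^{-ib\cL}u_N(z+b),\qquad u^0_N(z)=e^{-ib\cL}u^0_N(z+b),
\end{equation}
where $\cL=[K,\cdot\,]$ is self-adjoint on the Hilbert--Schmidt operators. The choice $b=i\beta_0$ gives $e^{-\beta_0\cL}u_N(z)=u_N(z+i\beta_0)$.

Now let $b=-i\sigma$ with $0\le\sigma\le\beta_0$, so that $s$ runs through the unit circle. By \eqref{shift} and the spectral theorem,
\[
\|u_N^s(z)\|_2\le\|u_N(z-i\sigma)\|_2+\|u_N(z-i\sigma+i\beta_0)\|_2 .
\]
Let $z$ lie in a closed disc inside $\beta_0<\operatorname{Im}z<\frac32\beta_0$. Since $\beta\ge5\beta_0$, the right side is bounded by \eqref{strip}. Schwarz's lemma gives $\|u_N^s(z)-u_N^0(z)\|_2\le C|s|$ on this disc, uniformly in $N$.

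For real $b\le0$ the operator $e^{-ib\cL}$ is unitary. So $u_N^s$ satisfies \eqref{strip} uniformly in $s\in[0,1]$. By the two-constants theorem, $u^s_N-u^0_N\to0$ as $s\downarrow0$, uniformly in $N$ and on compact subsets of the open strip. By \eqref{bdry} the same holds for $\int\phi(t)(u_N^s(t)-u_N^0(t))\,dt$. In view of \eqref{shift}, this is the claim.
\end{proof}

\subsection{Identification of the Pumped Charge}\label{sec:anomaly}

Let now $d=3$ and $n=2$. We fix a node $\omega$, restrict all one-particle operators to its summand of $\fh$, and write $\cD(t)=\cD_{A(t)}$. Decompose $v_i=u_i+\sum_j\mathsf v_{ij}\sigma_j$. For small $\lambda$ the matrix $v\cdot\xi$ is invertible for all $\xi\ne0$. Its determinant cannot be positive on $u^\perp$, so it is negative for all $\xi\neq0$. Thus $v\cdot\xi$ has one positive and one negative eigenvalue, and $\mathsf v$ is invertible. The \emph{chirality} $\varsigma_\omega=\operatorname{sgn}\det\mathsf v$ is the same as for $\lambda=0$.

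We count the quasi-particles at time $t$ with a gauge invariant cutoff. Let $f_m$ be an orthonormal eigenbasis of $\cD(t)$, with eigenvalues $e_m$. With $\phi_\epsilon=\epsilon^{-1}1_{[t-\epsilon,t]}$ put
\[
Q_{N,\epsilon,\Lambda}(t)=\sum_m\erfc(|e_m|/\Lambda)\Big(\tr\big[\varrho_N\Psi_N^*(\phi_\epsilon f_m)\Psi_N(\phi_\epsilon f_m)\big]-\frac12\Big).
\]
The parameters $Z$ and $v$ in this definition are fixed by the system without field.

\begin{theorem}[Chiral Anomaly]\label{thm:anomaly}
Under the assumptions of Theorem \ref{thm:real}, with $E=-\partial_tA$ and $B=\operatorname{curl}A$, we have for every $t\in\R$
\[
\lim_{\Lambda\to\infty}\lim_{\epsilon\to0}\lim_{N\to\infty}Q_{N,\epsilon,\Lambda}(t)=\frac{\varsigma_\omega}{4\pi^2}\int_{-\infty}^t\int_{\T^3}E\cdot B\,dx\,dt' .
\]
\end{theorem}

After Theorem \ref{thm:real}, what remains is a statement about free fields of the kind proved in \cite{BS16}. We include a proof, because our cones may be tilted and our state is thermal.

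\begin{proof}
By Theorem \ref{thm:real} (Limit in Real Time) and dominated convergence, the two inner limits give
\[
Q_\Lambda(t)=\tr\big[(\gamma(t)-\tfrac12)\erfc(|\cD(t)|/\Lambda)\big],\qquad\gamma(t)=\Omega(t)\gamma_0\Omega(t)^* .
\]
We include $t=-\infty$, with $\cD=\cD_0$ and $\gamma=\gamma_0$. There $Q_\Lambda=0$, since the spectrum of $\cD_0$ is symmetric.

Divide $[-\infty,t]$ into finitely many closed intervals, on each of which some real $\mu$ stays outside the spectrum of $\cD$. On such an interval let $P$ be the spectral projection of $\cD$ below $\mu$. Only finitely many eigenvalues lie between $0$ and $\mu$, so
\begin{equation}\label{split}
Q_\Lambda=\tr\big[(\gamma-P)\erfc(|\cD|/\Lambda)\big]+\xi_\Lambda+O(1/\Lambda),\qquad\xi_\Lambda=\tr\big[P-\tfrac12+\tfrac12\erf(\cD/\Lambda)\big].
\end{equation}
Let $P_0$ be the negative spectral projection of $\cD_0$, and put $\tilde P=\Omega^*P\Omega$. By Lemma \ref{lem:pol} (Polarization Class) below, $\tilde P-P_0$ is a Hilbert--Schmidt operator and is continuous in that norm. So the diagonal blocks of $P_0-\tilde P$ with respect to $\tilde P$ are of trace class, and so is $\gamma_0-P_0$. Since the cutoff commutes with $P$, the first term in \eqref{split} converges to
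\[
\tr(\gamma_0-P_0)+\|(1-\tilde P)P_0\|_2^2-\|(1-P_0)\tilde P\|_2^2 .
\]
The difference of the last two terms is the Fredholm index of $\tilde P:\operatorname{ran}P_0\to\operatorname{ran}\tilde P$. It is a continuous integer, hence constant on the interval. By Lemma \ref{lem:asym} (Spectral Asymmetry) below, the increment of $\xi_\Lambda$ over the interval converges to the integral of $\varsigma_\omega(4\pi^2)^{-1}E\cdot B$ over it. Adding up the intervals proves the claim.
\end{proof}

The next lemma uses the integration by parts in time by which Deckert, D\"urr, Merkl and Schottenloher \cite{DDMS10} identify the evolved Dirac sea up to Hilbert--Schmidt operators; see also \cite{LM96}.

\begin{lemma}[Polarization Class]\label{lem:pol}
On each of the above intervals, $\tilde P-P_0$ is a continuous function with values in the Hilbert--Schmidt operators.
\end{lemma}

\begin{proof}
By \cite{See67}, $P$ is a classical pseudodifferential operator of order zero. It depends smoothly on $e^{\eta t}$, also at the value $0$. Let $\pi_\pm(\xi)$ be the eigenprojections of $v\cdot\xi$, with eigenvalues $e_-(\xi)<0<e_+(\xi)$. The principal symbol $\pi_-$ of $P$ does not depend on $t$, so $\dot P$ has order $-1$. Its principal symbol $q$ is off-diagonal, because $\dot P=P\dot P+\dot PP$. Let $S(t)$ be a quantization of the symbol
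\[
\frac{\pi_+q\pi_--\pi_-q\pi_+}{i(e_+-e_-)},
\]
cut off near $\xi=0$. Then $S$, $\dot S$ and $\dot P-i[\cD,S]$ have order $-2$. On $\T^3$ they are therefore Hilbert--Schmidt operators, with norms $O(e^{\eta t})$. On smooth functions,
\[
\frac d{dt}\,\Omega^*(P-S)\Omega=\Omega^*\big(\dot P-i[\cD,S]-\dot S\big)\Omega .
\]
Integrate this identity. As $t\to-\infty$, the projection $\tilde P$ tends in norm to a finite rank perturbation of $P_0$. A change of $\mu$ also changes $P$ by an operator of finite rank. The claim follows interval by interval.
\end{proof}

The last lemma is a form of the variation formula for the eta invariant \cite{APS76}.

\begin{lemma}[Spectral Asymmetry]\label{lem:asym}
On each of the above intervals,
\[
\dot\xi_\Lambda=\frac{\varsigma_\omega}{4\pi^2}\int_{\T^3}E\cdot B\,dx+O(\Lambda^{-1}\|E\|_\infty).
\]
\end{lemma}

\begin{proof}
Near the spectrum of $\cD$, the function which defines $\xi_\Lambda$ agrees with a Schwartz function. Since $\dot\cD=v\cdot E$, we get
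\[
\dot\xi_\Lambda=\frac1{\sqrt\pi\,\Lambda}\tr\big[v\cdot E\,e^{-\cD^2/\Lambda^2}\big].
\]
The heat kernel of the elliptic operator $\cD^2$ has the uniform expansion $\Lambda^3a_0+\Lambda a_2(x)+O(1)$ on the diagonal \cite[Chapter 1]{Gil95}. Here $a_0=(2\pi)^{-3}\int e^{-(v\cdot\xi)^2}d\xi$. The coefficient $a_2$ is a linear combination of the $A_iA_j$ and $\partial_iA_j$, with matrix coefficients continuous in $v$. By gauge invariance it is linear in $B$.

The leading term does not contribute. Indeed, $\tr v_ia_0$ is a multiple of $\int\partial_i\tr\erf(v\cdot\xi)\,d\xi$, and $\tr\erf(v\cdot\xi)$ decays rapidly. Hence
\[
\dot\xi_\Lambda=\sum_{i,j}c_{ij}(v)\int E_iB_j\,dx+O(\Lambda^{-1}\|E\|_\infty),
\]
with continuous functions $c_{ij}$.

This local formula holds for connections on any Hermitian line bundle over $\T^3$. Take a constant magnetic field of size $2\pi$ in direction $j$, and apply a constant electric field of size $2\pi$ in direction $i$ for unit time. The initial and final operators are unitarily equivalent, and a change of $\mu$ changes $\xi_\Lambda$ by an integer. So $4\pi^2c_{ij}(v)$ is an integer, and is invariant under elliptic deformations of $v$.

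Deform $u$ to $0$ and then $\mathsf v$ to $\varsigma_\omega1$. For $v=\varsigma_\omega\sigma$ we have $\cD^2=(-i\nabla-A)^2-\sigma\cdot B$, so $a_2=(4\pi)^{-3/2}\sigma\cdot B$. This gives $c_{ij}=\varsigma_\omega\delta_{ij}/(4\pi^2)$.
\end{proof}

\section{Summary: the Driven Semimetal in the Scaling Limit}

We collect the content of Theorem \ref{thm:flow} (Flow without Field), Theorem \ref{thm:real} (Limit in Real Time) and Theorem \ref{thm:anomaly} (Chiral Anomaly).

\begin{mainresults}[Scaling Limit and Anomaly]
Let $d\in\{2,3\}$, let $h$ satisfy \eqref{cone}, and let $w$ have finite range. There is $\lambda_0>0$ such that for $|\lambda|\le\lambda_0$ the following holds.
\begin{enumerate}
\item There are a counterterm $\nu$, a wave function renormalization $Z$ and velocities $v$, each within $O(\lambda)$ of its free value. They do not depend on the size of the system, on the temperature or on the external field.
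\item For every field and temperature as in \eqref{protocol}, all real-time correlation functions of the quasi-particle fields converge as $N\to\infty$. The limit is the free quantized field which solves
\[
i\partial_t\Psi=v\cdot(-i\nabla-A(t))\Psi
\]
and is in equilibrium at inverse temperature $\beta$ in the distant past.
\item For a two-band Weyl semimetal, the number of quasi-particles at each node obeys the law \eqref{NN} of Nielsen and Ninomiya in this limit, at all times and for all field strengths.
\end{enumerate}
\end{mainresults}

The second statement determines more than the pumped charge. The occupation of any quasi-particle level $f$ at time $t$ tends to $(f,\Omega(t)\gamma_0\Omega(t)^*f)$, and all joint occupations follow from Wick's rule. Pair creation in an interacting semimetal is thus given, in the scaling limit, by the one-particle Dirac equation with renormalized velocities.

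\end{document}
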